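# Primal-Dual Coordinate Descent up to the Exact Weak MVI Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for exactly which values of the weak Minty Variational Inequality (MVI) parameter $\rho$ one can compute stationary points of saddle point problems with a bilinear coupling $A$, nonconvex proximal terms and nonconvex $L$-smooth terms. The coordinate method of Walwil and Fercoq requires $2\sqrt2\,\rho\max(\|A\|,L)<1$. In its setting, the exact range is $2\rho\|A\|\le1$ and $\rho L<1$. We also find the exact range when both variables carry a smooth term. If one proximal term is convex, the range is $\rho L<1$, whatever $A$ is.

Below these thresholds, a single-loop random block-coordinate method with constant step sizes converges at rate $O(1/K)$. Outside these ranges, no randomized algorithm has a dimension-free complexity bound. In particular, we prove the conjecture that first-order methods cannot go beyond $\rho=1/L$.

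## 1 Introduction

Primal-dual methods treat the terms of a saddle point problem one at a time, and their coordinate versions update one block of variables per iteration. Without convexity, their analysis usually rests on the weak MVI [2], whose parameter $\rho$ measures the failure of monotonicity. The known guarantees restrict $\rho$, and this paper asks which restriction is necessary. We consider

$$\min_{x\in\mathcal X}\max_{y\in\mathcal Y}\ \mathcal L(x,y)=f(x)+f_2(x)+\langle Ax,y\rangle-g_2(y)-g(y).\tag{SPP}$$

Here $f,g$ are accessed through proximal operators, $\nabla f_2,\nabla g_2$ are Lipschitz with constants $L_f,L_g$, and $\|A\|\le a$. None of the four functions needs to be convex. We put $L=\max(L_f,L_g)$ and $\ell=\min(L_f,L_g)$. We write the weak MVI as $\langle v,z-z_*\rangle\ge-\rho\|v\|^2$ with $\rho>0$, so our $\rho$ is the opposite of the one in [1].

### 1.1 Related work

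Walwil and Fercoq [1] proposed two methods for (SPP). Their main theorem gives an $O(1/K)$ rate for the coordinate method NC-SPDHG when $f_2=0$. Its step sizes exist only if $2\sqrt2\,\rho\max(\|A\|,L_g)<1$, and the case $f_2\ne0$ is left open. Their deterministic method needs in addition $4\rho^2(2\|A\|^2+L_f^2)<1$. When $f_2=g_2=0$, the analysis of the deterministic Chambolle–Pock algorithm by Evens, Latafat and Patrinos [8] covers $2\rho\|A\|<1$. The recent coordinate method of [9] assumes a single-valued Lipschitz resolvent, which excludes general nonconvex $f$ and $g$.

For convex $f$ and $g$, let $L_T\ge\|A\|$ be the Lipschitz constant of the whole smooth part of the saddle operator. The range $\rho<1/(2L_T)$ of [3] was extended to $\rho<1/L_T$ in [5,6], and [7] lists this as the best known range. Fan, Li and Chen [4] conjectured that $1/L_T$ is the limit for first-order methods; see also [5]. The tightness examples that we know of [3,6,8,10] concern particular algorithms. The exponential lower bound of [11] concerns general min-max problems, without a weak MVI assumption.

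We borrow several tools. Slowly moving proximal centers, and the type of potential that we use for convex $g$, come from smoothed gradient descent-ascent [12,13]. Moving the center along an exact operator value is the hybrid proximal idea of [14], also used in [6]. Our other potential uses a regularization of Lasry–Lions type [15]. The lower bounds hide information in the classical manner of [16].

### 1.2 Our contributions

1. **Exact range.** Theorem 1 classifies every quadruple $(\rho,a,L_f,L_g)$, boundary values included.
2. **A hidden minorant.** Inside this range, the weak MVI forces a global quadratic lower bound on $f+f_2$ and $g+g_2$ whose curvature does not involve $L$ (Lemma 2).
3. **A coordinate method.** Algorithm 1 has rate $O(1/K)$ for every $\rho$ below the threshold (Theorem 2). It allows a nonseparable $f_2$, which answers the question in [1].
4. **Lower bounds.** Theorems 3 and 4 apply to all randomized algorithms.

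| Setting | Earlier sufficient condition | Exact condition |
|---|---|---|
| $f_2=0$ | $2\sqrt2\,\rho\max(a,L)<1$ [1] | $2\rho a\le1$ and $\rho L<1$ |
| General | $2\sqrt2\,\rho L_g<1$ and $4\rho^2(2a^2+L_f^2)<1$ [1] | (T) in Theorem 1 |
| $f$ or $g$ convex | as above, or $\rho L_T<1$ if both are convex [5,6] | $\rho L<1$ |

### 1.3 Organization of the paper

Section 2 recalls two facts on sub-differentials. Section 3 gives the assumptions and the classification, and Section 4 proves the hidden minorant. Sections 5 and 6 present and analyze the algorithm. Section 7 treats the boundary case, and Section 8 proves the lower bounds.

### 1.4 Notations

All spaces are Euclidean, $\mathcal Z=\mathcal X\times\mathcal Y$ and $z=(x,y)$. We set $F=f+f_2$, $G=g+g_2$ and

$$h(z)=f(x)+g(y),\qquad\varphi(z)=f_2(x)+g_2(y),\qquad\Phi=h+\varphi,\qquad Sz=(A^\top y,-Ax).$$

The map $S$ is skew-symmetric and $\|S\|\le a$. The set of minimizers of $f+\|\cdot-x\|^2/(2\gamma)$ is $\operatorname{Prox}_{\gamma,f}(x)$. A superscript star denotes the Fenchel conjugate, and $t_\pm=\max(\pm t,0)$. Finally, $\mu=1/(2\rho)$, and when $a\le\mu$,

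$$\underline\kappa=\mu-\sqrt{\mu^2-a^2},\qquad\overline\kappa=\mu+\sqrt{\mu^2-a^2}.$$

## 2 Clarke sub-differential

We use the following standard properties of the Clarke sub-differential $\partial_C$.

**Proposition 1** ([17, Chapter 2], [18, Chapter 8]). *Let $f$ be proper and lower semicontinuous.*

1. *If $x$ minimizes $f+q$ and $\nabla q$ is locally Lipschitz, then $-\nabla q(x)\in\partial_Cf(x)$.*
2. *If $f$ is convex, then $\partial_Cf$ is the convex sub-differential. If $f$ is also finite, then $\partial_C(-f)=-\partial_Cf$.*

For smooth $q$, we write $\partial(f+q)=\partial_Cf+\nabla q$.

## 3 Problem Description and Assumptions

The saddle operator and the KKT error of (SPP) are

$$T(z)=\partial F(x)\times\partial G(y)+Sz,\qquad\mathcal K(z)=\operatorname{dist}(0,T(z))^2.$$

As in [1], a point $z$ is *$\tau$-stationary* if $\mathcal K(z)\le\tau$.

**Assumption 1** (Problem properties). The functions $f,g$ are proper and lower semicontinuous, and their proximal sets are nonempty at every point and step size. The gradients $\nabla f_2,\nabla g_2$ are $L_f$- and $L_g$-Lipschitz, and $\|A\|\le a$.

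**Assumption 2** (Weak MVI). There is $z_*$ with $0\in T(z_*)$ such that $\langle v,z-z_*\rangle\ge-\rho\|v\|^2$ whenever $v\in T(z)$.

Completing the square, this inequality is equivalent to

$$\|v+\mu(z-z_*)\|\ge\mu\|z-z_*\|.\tag{1}$$

For any $w$, with $u=z-w$, it can also be written as

$$2\mu\langle v,w-z_*\rangle\ge\mu^2\|u\|^2-\|v+\mu u\|^2.\tag{2}$$

An *oracle call* returns one of the following at a chosen point:

- the value, the sub-differential and a proximal set (any step size) of $f$ or $g$;
- the value and the gradient of $f_2$ or $g_2$;
- a product with $A$ or $A^\top$.

Our algorithms use only proximal points, gradients and products.

**Definition 1.** A class of problems is *tractable* if some randomized algorithm, given $w_0$, $R\ge\|w_0-z_*\|$ and $\tau>0$, returns a $\tau$-stationary point with probability at least $1/2$, using a number of oracle calls bounded in terms of $(\rho,a,L_f,L_g,R,\tau)$ only.

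**Theorem 1.** *Fix $\rho>0$ and $a,L_f,L_g\ge0$.*

*(a) The class defined by Assumptions 1 and 2 is tractable if and only if*

$$2\rho a\le1,\qquad 2\rho\min(L_f,L_g)<1+\sqrt{1-4\rho^2a^2},\qquad\rho\max(L_f,L_g)<1.\tag{T}$$

*(b) Its subclass with $g$ convex is tractable if and only if $\rho\max(L_f,L_g)<1$. The same holds with $f$ convex.*

In our notation, (T) reads $a\le\mu$, $\ell<\overline\kappa$ and $L<2\mu$. The proof is completed in Section 8.3.

**Symmetry and normalization.** Exchanging $(x,f,f_2,A)$ with $(y,g,g_2,-A^\top)$ preserves $T$, so the two variables play symmetric roles. In the proofs of Sections 4, 6 and 7, we translate $z_*$ to the origin and move the resulting linear terms into $h$. After subtracting constants,

$$z_*=0,\qquad f(0)=g(0)=f_2(0)=g_2(0)=0,\qquad\nabla\varphi(0)=0,\qquad0\in\partial_Cf(0)\times\partial_Cg(0).\tag{3}$$

This translates the iterates of our algorithms and leaves the computed elements of $T$ unchanged.

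## 4 A hidden quadratic minorant

Let $\omega(G)$ be the infimum of the $t\ge0$ for which $G+\frac t2\|\cdot\|^2$ is bounded below. This sum is coercive for $t>\omega(G)$. Assumption 1 gives $\omega(F)\le L_f$ and $\omega(G)\le L_g$.

**Lemma 1.** *Let $0\le t_0<t_1$ and $\omega(G)<t_1$. Let $\beta:(t_0,t_1)\to[0,\infty)$ be nondecreasing, with $\beta(t)\to0$ as $t\downarrow t_0$. Suppose that $-ty\in\partial G(y)$ with $t\in(t_0,t_1)$ implies $\|y\|\le\beta(t)$. Then $G\ge-\frac{t_0}2\|\cdot\|^2$. The same holds for $F$.*

*Proof.* We first show that $\omega(G)\le t_0$. Otherwise, choose $t_0<t<\omega(G)<t'$ with $2t'-t<t_1$. Let $y_n$ minimize

$$G(y)+\tfrac t2\|y\|^2+\tfrac1{4n}\|y\|^4.$$

The minimum values are nonpositive and tend to $-\infty$, so $\|y_n\|\to\infty$. Since $G+\frac{t'}2\|\cdot\|^2$ is bounded below, $\limsup\|y_n\|^2/n\le2(t'-t)$. Hence $\tau_n=t+\|y_n\|^2/n$ eventually lies in a compact subinterval of $(t_0,t_1)$. But $-\tau_ny_n\in\partial G(y_n)$, so $(y_n)$ is bounded, a contradiction.

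Thus $G+\frac t2\|\cdot\|^2$ has a minimizer $y_t$ for each $t\in(t_0,t_1)$, and $\|y_t\|\le\beta(t)$. For every $y$ we have $G(y)+\frac t2\|y\|^2\ge G(y_t)$. Let $t\downarrow t_0$ and use lower semicontinuity at $0$. ∎

**Lemma 2.** *Under Assumptions 1 and 2, (T) and (3), we have $F\ge-\frac{\underline\kappa}2\|\cdot\|^2$ and $G\ge-\frac{\underline\kappa}2\|\cdot\|^2$.*

*Proof.* By symmetry, assume $\omega(F)<\overline\kappa$ and $\omega(G)<2\mu$.

1. Suppose $a<\mu$. If $-tx\in\partial F(x)$, then $(-tx,-Ax)\in T(x,0)$, and (1) gives
$$\big((\mu-t)^2+a^2\big)\|x\|^2\ge\mu^2\|x\|^2.$$
For $t\in(\underline\kappa,\overline\kappa)$ this forces $x=0$. Lemma 1 with $\beta=0$ gives the bound on $F$.

2. There is $D\ge0$ with $F+\frac\mu2\|\cdot\|^2\ge-D$. This follows from step 1 if $a<\mu$, and from $\omega(F)<\overline\kappa=\mu$ if $a=\mu$.

   Suppose $-ty\in\partial G(y)$ with $t=\mu+\delta$ and $0<\delta<\mu$. Let $x$ minimize $F+\frac t2\|\cdot\|^2+\langle A\,\cdot,y\rangle$. Comparison with $0$ gives $\frac\delta2\|x\|^2+\langle Ax,y\rangle\le D$. Moreover $(-tx,-ty-Ax)\in T(x,y)$, so (1) gives
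$$\mu^2\|x\|^2+\mu^2\|y\|^2\le\delta^2\|x\|^2+\|\delta y+Ax\|^2.$$
Since $\|A\|\le\mu$, we obtain
$$(\mu^2-\delta^2)\|y\|^2\le\delta^2\|x\|^2+2\delta\langle Ax,y\rangle\le2\delta D.$$
Lemma 1 on $(\mu,2\mu)$ now yields $G\ge-\frac\mu2\|\cdot\|^2$.

3. If $a<\mu$, then $\omega(G)\le\mu<\overline\kappa$, so step 1 applies to $G$. If $a=\mu$, then $\underline\kappa=\mu$, and step 2 with the variables exchanged gives the bound on $F$. ∎

## 5 Anchored coordinate algorithm

Split $z$ into blocks $z^1,\dots,z^m$, each primal or dual, such that $h(z)=\sum_ih_i(z^i)$. The splitting $z=(x,y)$ is always available. The smooth terms need not be separable. Put $\gamma_i=\gamma_x$ on primal blocks and $\gamma_i=\gamma_y$ on dual blocks.

The algorithm stores a point $z$, a subgradient $s$ of $h$ at $z$, and an anchor $w$. It uses the direction

$$d(z,w)=\nabla\varphi(z)+Sw+\theta S(z-w)+\kappa(z-w).$$

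> **Algorithm 1** (Anchored Primal-Dual Coordinate Descent)
>
> **Input:** $w_0$, $\theta\in\{0,1\}$ and $\kappa,\gamma_x,\gamma_y,\alpha>0$.
>
> **Initialize,** for every $i$:
> $$z_0^i\in\operatorname{Prox}_{\gamma_i,h_i}\big(w_0^i-\gamma_id^i(w_0,w_0)\big),\qquad s_0^i=(w_0^i-z_0^i)/\gamma_i-d^i(w_0,w_0).$$
>
> **For** $k=0,1,\dots$, draw $i$ uniformly in $\{1,\dots,m\}$ and update block $i$ only:
>
> 1. $w_{k+1}^i=w_k^i-\alpha\big(s_k^i+\nabla_i\varphi(z_k)+(Sz_k)^i\big)$
> 2. $z_{k+1}^i\in\operatorname{Prox}_{\gamma_i,h_i}\big(z_k^i-\gamma_id^i(z_k,w_k)\big)$
> 3. $s_{k+1}^i=(z_k^i-z_{k+1}^i)/\gamma_i-d^i(z_k,w_k)$

Proximal points are selected by any deterministic rule. An iteration costs one block of $\nabla\varphi$, one block proximal step, and at most two products with a block row of $S$. By the definition of the proximal operator, for all $k$ and $z$,

$$h(z)\ge h(z_k)+\langle s_k,z-z_k\rangle-\sum_i\frac{\|z^i-z_k^i\|^2}{2\gamma_i}.\tag{4}$$

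Hence $v_k:=s_k+\nabla\varphi(z_k)+Sz_k$ belongs to $T(z_k)$, and $\mathcal K(z_k)\le\|v_k\|^2$.

**Theorem 2.** *Let Assumptions 1 and 2 hold, and put $\Lambda=L+\mu$. Consider either of the following cases.*

*(a) Condition (T) holds and $\varepsilon:=1-2\rho a>0$. Take $\theta=0$, $\kappa=\mu$ and $\gamma_x=\gamma_y=1/(2\Lambda)$. Let $c_0>0$ be a sufficiently small absolute constant.*

*(b) The function $g$ is convex and $\varepsilon:=1-\rho L>0$. Take $\theta=1$ and $\kappa=\mu+L/2$. Choose $\gamma_y,\gamma_x,c_0>0$ as in Section 6; they depend only on $(\rho,a,L)$.*

*Then Algorithm 1 with $\alpha=c_0\varepsilon^2\mu/\Lambda^2$ satisfies*

$$\sum_{k=0}^\infty\mathbb E\|v_k\|^2\le\frac{15\,m\Lambda^2}{c_0\varepsilon^3}\|w_0-z_*\|^2.\tag{5}$$

The proof is in Section 6.

### 5.1 Parameters analysis

Case (a) holds exactly when

$$\rho<\rho_*:=\min\Big\{\frac1L,\ \sup_{t>\ell}\frac t{t^2+a^2}\Big\}.$$

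The supremum is $1/(2a)$ if $\ell\le a$, and $\ell/(\ell^2+a^2)$ otherwise. The only other case allowed by (T) is $\rho=1/(2a)$ with $\ell<a$ and $L<2a$. It is treated in Section 7.

The weak MVI remains true when $\rho$ increases. If it holds with a parameter smaller than $1/(4(a+L))$, as it does for convex-concave problems, we may use that value instead. The bound (5) is then $O(m(a+L)^2\|w_0-z_*\|^2)$.

**Remark.** In case (a), the restrictions on $L_f$ and $L_g$ serve only to bound $\omega(F)$ and $\omega(G)$ in Lemma 2. If $F$ and $G$ are bounded below, then $2\rho a<1$ alone gives (5).

## 6 Convergence proof

We assume (3) and write $R=\|w_0\|$. The constants $c,C>0$ and those hidden in $\lesssim$ are absolute in case (a), and depend only on $(\rho,a,L)$ in case (b). They never depend on $\alpha$, $m$ or the horizon $K$.

Let $\mathbb E_k$ be the expectation conditional on the first $k$ draws. Let $\tilde z_k$ be the result of applying step 2 to every block. Define

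$$\delta_k^i=\frac{z_k^i-\tilde z_k^i}{\gamma_i},\qquad u_k=z_k-w_k,\qquad r_k=s_k+d(z_k,w_k).$$

For a random sequence $(b_k)$, write $[b]^2=\sum_{k<K}\mathbb E\|b_k\|^2$. This is finite, since there are finitely many outcomes. Put $R_K^2=\mathbb E\|w_K\|^2$.

Inequality (2) will show that the anchor approaches $z_*$ when $r_k$ is small compared with $\mu u_k$. The three lemmas below provide this comparison on average.

**Lemma 3.** *There is a function $\Theta(z,w)$ with $C\Lambda$-Lipschitz gradient, vanishing with its gradient at $(0,0)$, such that $W=h+\Theta$ has the following properties, for suitable step sizes in case (b):*

*(i) $W(z,w)\ge-C\Lambda\|w\|^2/\varepsilon$, and $h(z)\ge-\sum_i\|z^i\|^2/(4\gamma_i)$;*

*(ii) $m\,\mathbb E_k[W(z_{k+1},w_k)-W(z_k,w_k)]\le-c\|\delta_k\|^2/\Lambda$;*

*(iii) $\|\nabla_w\Theta(z_k,w_k)\|\lesssim\|r_k\|+\|\delta_k\|+\Lambda\|u_k\|$.*

*Proof.* Suppose that block $i$ is drawn and that $\nabla_z\Theta$ is $1/(2\gamma_i)$-Lipschitz in $z$. Comparing $\tilde z_k^i$ with $z_k^i$ in the proximal problem gives

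$$W(z_{k+1},w_k)-W(z_k,w_k)\le-\frac{\gamma_i}4\|\delta_k^i\|^2+\gamma_i\big\langle(d-\nabla_z\Theta)^i(z_k,w_k),\delta_k^i\big\rangle.\tag{6}$$

**Case (a).** Put $M=3\Lambda$ and

$$H=\big(\Phi+\tfrac M2\|\cdot\|^2\big)^{**},\qquad J=\big(H+\tfrac M2\|\cdot\|^2\big)^*.$$

Lemma 2 gives $H\ge0=H(0)$. Hence $J\ge0=J(0)$, and $\nabla J$ is $1/M$-Lipschitz. The function

$$\Theta(z,w)=\varphi(z)+\langle Sw,z\rangle+\tfrac\mu2\|z-w\|^2-M\|w\|^2+J(2Mw-Sw)$$

has the required regularity. Since $\nabla_z\Theta=d$ is $\Lambda$-Lipschitz in $z$, (6) proves (ii).

By Lemma 2 and $\mu-\underline\kappa\ge\mu-a=\varepsilon\mu$,

$$W(z,w)\ge\tfrac{\varepsilon\mu}2\|z\|^2-2\mu\|z\|\|w\|-M\|w\|^2\ge-(2\mu/\varepsilon+M)\|w\|^2.$$

Also $h=\Phi-\varphi\ge-\frac\Lambda2\|\cdot\|^2$. This proves (i).

For (iii), put $p=s_k+\nabla\varphi(z_k)$. By (4) and the smoothness of $\varphi$,

$$\Phi(z)\ge\Phi(z_k)+\langle p,z-z_k\rangle-\tfrac M2\|z-z_k\|^2\quad\text{for all }z.$$

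So $\Phi+\frac M2\|\cdot\|^2$ has an affine minorant of slope $p+Mz_k$ that touches it at $z_k$. It follows that $p+Mz_k\in\partial H(z_k)$, that is, $z_k=\nabla J(p+2Mz_k)$. With $\hat z=\nabla J(2Mw_k-Sw_k)$, we get

$$M\|\hat z-z_k\|\le\|p+Sw_k+2Mu_k\|=\|r_k+(2M-\mu)u_k\|.$$

Now (iii) follows from $\nabla_w\Theta(z_k,w_k)=(2M+S)(\hat z-z_k)+(2M-\mu)u_k$.

**Case (b).** Write $w=(\xi,\eta)$. For $t>L$, the function $G+\frac t2\|\cdot\|^2$ is strongly convex, with minimum $0$ at $0$. Therefore

$$E_t(x,\eta)=\max_y\big\{\langle Ax,y\rangle-G(y)-\tfrac t2\|y-\eta\|^2\big\}$$

has a Lipschitz gradient and vanishes with its gradient at the origin. Note that $L<\kappa<2\mu$. Let $y^\sharp$ be the maximizer for $t=\kappa$, and set

$$\Theta(z,w)=\varphi(z)+\tfrac\kappa2\|z-w\|^2-\langle Ax,y\rangle+2E_\kappa(x,\eta).$$

Fix $L<\kappa_0<\kappa<\kappa_1<2\mu$. Since $E_{\kappa_1}(\cdot,0)\ge0$, the function $F+\frac{\kappa_0}2\|\cdot\|^2+E_{\kappa_1}(\cdot,0)$ is coercive. At a minimizer $x$, with associated maximizer $y$, we have $(-\kappa_0x,-\kappa_1y)\in T(x,y)$. As $|\mu-\kappa_j|<\mu$, (1) forces $x=y=0$. Hence

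$$F(x)+\tfrac{\kappa_0}2\|x\|^2+E_{\kappa_1}(x,0)\ge0\quad\text{for all }x.\tag{7}$$

The definition of $E_\kappa$, Young's inequality and (7) give

$$W(z,w)\ge F(x)+\tfrac\kappa2\|x-\xi\|^2+E_\kappa(x,\eta)\ge-C\|w\|^2.$$

Moreover, (7) gives $f\ge-C\|\cdot\|^2$, and convexity gives $g\ge0$. So (i) holds for small $\gamma_x$.

Next,

$$\nabla_z\Theta=d+\big(2A^\top(y^\sharp-y),\,0\big),\qquad\nabla_w\Theta=-\kappa(z-w)+\big(0,\,2\kappa(y^\sharp-\eta)\big).$$

Fix $\gamma_y$ such that $\nabla\Theta$ is $1/(2\gamma_y)$-Lipschitz, and write $\delta_k=(\delta_k^x,\delta_k^y)$. At $(z_k,w_k)$, the point $y^\sharp$ minimizes the $(\kappa-L)$-strongly convex function $G-\langle Ax_k,\cdot\rangle+\frac\kappa2\|\cdot-\eta_k\|^2$. The proximal step provides a subgradient of this function at $\tilde y_k$ of norm at most $(1+\gamma_y(L+\kappa))\|\delta_k^y\|$. Thus

$$\|y^\sharp-y_k\|\le\|y^\sharp-\tilde y_k\|+\gamma_y\|\delta_k^y\|\le C\|\delta_k^y\|,$$

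with $C$ independent of $\gamma_x$. This proves (iii). For $\gamma_x\le\gamma_y$, (6) bounds the left side of (ii) by

$$-\tfrac{\gamma_x}4\|\delta_k^x\|^2-\tfrac{\gamma_y}4\|\delta_k^y\|^2+2aC\gamma_x\|\delta_k^x\|\|\delta_k^y\|.$$

Fixing $\gamma_x$ small enough proves (ii). ∎

**Lemma 4.** *We have $\|r_0\|\lesssim\Lambda R$ and*

$$[\delta]^2\lesssim m\Lambda^2\big(R^2+R_K^2/\varepsilon\big)+\alpha\Lambda[v]\big([r]+\Lambda[u]\big)+\alpha^2\Lambda^2[v]^2.$$

*Proof.* The argument $b$ of the initial proximal step satisfies $\|b\|\lesssim R$. Comparison with $0$ gives

$$h(z_0)+\sum_i\frac{\|z_0^i-b^i\|^2}{2\gamma_i}\le\sum_i\frac{\|b^i\|^2}{2\gamma_i}.$$

With Lemma 3(i), this yields $\|z_0\|\lesssim R$ and $h(z_0)\le C\Lambda R^2$. Consequently $\|r_0\|\lesssim\Lambda R$ and $W(z_0,w_0)\le C\Lambda R^2$.

When block $i$ is drawn, $z$ moves by $-\gamma_i\delta_k^i$ and $w$ by $-\alpha v_k^i$. The smoothness of $\Theta$ and the Cauchy–Schwarz inequality over the blocks give

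$$m\,\mathbb E_k[W(z_{k+1},w_{k+1})-W(z_{k+1},w_k)]\le\alpha\|v_k\|\big(\|\nabla_w\Theta(z_k,w_k)\|+C\|\delta_k\|\big)+C\Lambda\alpha^2\|v_k\|^2.$$

Add Lemma 3(ii), sum over $k<K$, and use (i) and (iii):

$$\frac c\Lambda[\delta]^2\lesssim m\Lambda\big(R^2+R_K^2/\varepsilon\big)+\alpha[v]\big([r]+[\delta]+\Lambda[u]\big)+\Lambda\alpha^2[v]^2.$$

Young's inequality absorbs the term $\alpha[v][\delta]$. ∎

The blocks of $s_k$ were computed at different times. The next lemma shows that this delay costs only a constant factor.

**Lemma 5.** *We have $[r]^2\lesssim m\|r_0\|^2+[\delta]^2+\alpha^2\Lambda^2[v]^2$.*

*Proof.* Put $\zeta_k=(z_k,w_k)$ and $\Delta_k=(\tilde z_k-z_k,-\alpha v_k)$. An iteration adds a uniformly chosen block of $\Delta_k$ to $\zeta_k$. Define a moving average by $\bar\zeta_0=\zeta_0$ and $\bar\zeta_{k+1}=\bar\zeta_k+e_k/m$, where $e_k=\zeta_k-\bar\zeta_k$. Then

$$\begin{aligned}\mathbb E_k\|e_{k+1}\|^2&=\big(1-\tfrac1m\big)^2\|e_k\|^2+\tfrac2m\big(1-\tfrac1m\big)\langle e_k,\Delta_k\rangle+\tfrac1m\|\Delta_k\|^2\\&\le\big(1-\tfrac1m\big)\|e_k\|^2+\tfrac2m\|\Delta_k\|^2.\end{aligned}$$

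Summing gives $[e]^2\le2[\Delta]^2\lesssim[\delta]^2/\Lambda^2+\alpha^2[v]^2$.

Let $\sigma_k=s_k+d(\bar\zeta_k)$. By step 3 of the algorithm,

$$\mathbb E_k\|s_{k+1}+d(\bar\zeta_k)\|^2=\big(1-\tfrac1m\big)\|\sigma_k\|^2+\tfrac1m\|\delta_k+d(\bar\zeta_k)-d(\zeta_k)\|^2.$$

The map $d$ is $C\Lambda$-Lipschitz, so $\|d(\bar\zeta_{k+1})-d(\bar\zeta_k)\|\lesssim\Lambda\|e_k\|/m$. Young's inequality with weights $1+\frac1{2m}$ and $1+2m$ gives

$$\mathbb E_k\|\sigma_{k+1}\|^2\le\big(1-\tfrac1{2m}\big)\|\sigma_k\|^2+\tfrac Cm\big(\|\delta_k\|^2+\Lambda^2\|e_k\|^2\big).$$

Since $\sigma_0=r_0$, summing gives $[\sigma]^2\lesssim m\|r_0\|^2+[\delta]^2+\Lambda^2[e]^2$. We conclude with $\|r_k-\sigma_k\|\lesssim\Lambda\|e_k\|$. ∎

**Proof of Theorem 2.** We have $v_k+\mu u_k=r_k+Qu_k$, where $Q=S$ in case (a) and $Q=(\mu-\kappa)I$ in case (b). In both cases $\|Q\|\le(1-\varepsilon)\mu$. Put $U^2=[r]^2+\mu^2[u]^2$, so that $[v]^2\le5U^2$.

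Let $c_0\le1$. Then $\alpha\Lambda\le\alpha\Lambda^2/\mu=c_0\varepsilon^2\le1$. Lemmas 4 and 5 give a constant $C_1$, independent of $c_0$, with

$$[r]^2\le C_1\Big(\frac{m\Lambda^2}\varepsilon(R^2+R_K^2)+c_0\varepsilon^2U^2\Big).\tag{8}$$

By convexity of the square, $\|r_k+Qu_k\|^2\le\|r_k\|^2/\varepsilon+(1-\varepsilon)\mu^2\|u_k\|^2$. So (2) gives

$$2\mu\langle v_k,w_k\rangle\ge\varepsilon\mu^2\|u_k\|^2-\|r_k\|^2/\varepsilon.$$

Insert this in the identity $m(\mathbb E_k\|w_{k+1}\|^2-\|w_k\|^2)=-2\alpha\langle v_k,w_k\rangle+\alpha^2\|v_k\|^2$. Summing and using (8), we obtain

$$\begin{aligned}mR_K^2+\frac{\alpha\varepsilon}\mu U^2&\le mR^2+\frac{2\alpha}{\mu\varepsilon}[r]^2+5\alpha^2U^2\\&\le mR^2+2C_1c_0m(R^2+R_K^2)+(2C_1+5)c_0\frac{\alpha\varepsilon}\mu U^2.\end{aligned}$$

For $c_0\le1/(4C_1+10)$, this gives $\frac{\alpha\varepsilon}\mu U^2\le3mR^2$. Use $[v]^2\le5U^2$ and let $K\to\infty$. ∎

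## 7 The boundary case

When $2\rho a=1$, the margin $\varepsilon$ vanishes. We recover a margin by adding the minorant of Lemma 2 to (2).

**Proposition 2.** *Under Assumptions 1 and 2 and (T), a deterministic algorithm finds a $\tau$-stationary point with $O\big((1+\mu^2R^2/\tau)^{15}\big)$ oracle calls, where $R\ge\|w_0-z_*\|$ is given.*

*Proof.* Replacing $\mathcal L$ by $\mathcal L(R\,\cdot)/(\mu R^2)$, we may assume $\mu=R=1$, $\|A\|\le1$ and $L<2$. We also assume (3). All constants below are absolute. Fix $\delta\in(0,1/2]$ and an anchor $w=(\xi,\eta)$ with $\|w\|\le1$.

1. **Subproblems.** Given $y$, apply the proximal gradient method with step $1/8$, started at $\xi$, to
$$\phi(x)=F(x)+\langle Ax,y\rangle+\tfrac{1+\delta}2\|x-\xi\|^2.$$
Stop when a step provides a subgradient of norm at most $\delta^3$, and call the output $\mathsf X(y)$.

   The smooth part of $\phi$ has a $4$-Lipschitz gradient. So the first iterate has value at most $\phi(0)+6\|\xi\|^2\le7$. Each later step $\Delta$ decreases $\phi$ by at least $2\|\Delta\|^2$ and provides a subgradient of norm at most $12\|\Delta\|$.

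   With $X=x-\xi$, Lemma 2 shows that every iterate satisfies
$$\tfrac\delta2\|X\|^2+\langle X,A^\top y-\xi\rangle-\|y\|-1\le\phi(x)\le7.\tag{9}$$
Hence $\|X\|\lesssim(1+\|y\|)/\delta$, and the method stops within $O((1+\|y\|)^2\delta^{-7})$ steps. Define $\mathsf Y(x)$ symmetrically, from $G-\langle Ax,\cdot\rangle+\frac{1+\delta}2\|\cdot-\eta\|^2$.

2. **Stopping test.** Compute $z^\circ=(x^\circ,y^\circ)=(\mathsf X(\eta),\mathsf Y(\xi))$. The set $T(z^\circ)$ contains a vector within $2\delta^3$ of $(S-(1+\delta)I)(z^\circ-w)$. Let $C_2$ be a constant, fixed below. If $\|x^\circ-\xi\|^2$ and $\|y^\circ-\eta\|^2$ are both at most $C_2\delta$, we stop, and $\mathcal K(z^\circ)\lesssim\delta$.

3. **Progress.** Otherwise, by symmetry, $Y=y^\circ-\eta$ satisfies $\|Y\|^2>C_2\delta$. Compute $x=\mathsf X(y^\circ)$ and $X=x-\xi$. Then $\|Y\|\lesssim\delta^{-1}$ and $\|X\|\lesssim\delta^{-2}$. The computed subgradients give $v\in T(x,y^\circ)$ such that $v+(X,Y)$ lies within $2\delta^3$ of $-(\delta X,\delta Y+AX)$. By (2) and (9), respectively,
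$$\begin{aligned}2\langle v,w\rangle&\ge(1-\delta^2)\|Y\|^2-\delta^2\|X\|^2-2\delta\langle AX,Y\rangle-C\delta,\\\langle(X,-AX),w\rangle&\ge\tfrac\delta2\|X\|^2+\langle AX,Y\rangle-\|Y\|-9.\end{aligned}$$
Put $n=v+\delta(X,-AX)$. The terms in $X$ cancel, so
$$2\langle n,w\rangle\ge\tfrac12\|Y\|^2-C'\delta\ge2\delta$$
for $C_2=2C'+4$. We replace $w$ by $w-\delta n/\|n\|^2$. This decreases $\|w\|^2$ by at least $\delta^2/\|n\|^2\gtrsim\delta^6$.

Starting from $w_0$, there are thus $O(\delta^{-6})$ rounds, each of $O(\delta^{-9})$ calls. Take $\delta$ to be a small multiple of $\min(1,\tau)$ and undo the scaling. ∎

## 8 Lower bounds

### 8.1 The barrier $\rho L=1$

This barrier already appears for smooth unconstrained minimization.

**Theorem 3.** *Let $\rho L\ge1$, $R,\tau>0$ and $n\ge1$. For every randomized algorithm making at most $N$ oracle calls, there is a problem satisfying Assumptions 1 and 2, with $f=g=0$, $A=0$, $\|z_*\|\le R$ and a single nonzero smooth term defined on $\mathbb R^{n+1}$, on which the output is $\tau$-stationary with probability at most*

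$$(N+1)\Big(\frac{25\sqrt\tau}{LR}\Big)^n.$$

*Proof.* By symmetry, let $L=L_f$ and take $g_2=0$. Write $x=(t,q)\in\mathbb R\times\mathbb R^n$. Given $q_*$, define $\phi(t,q)=\phi_0(t)-\beta(t)b(q)$, where $\phi_0(0)=0$ and

$$\phi_0'(t)=t_-+\frac{(1-t_-)_+}{24},\qquad\beta(t)=\frac1{24}\int_{-\infty}^t(1-|s|)_+\,ds,\qquad b(q)=(1-\|q-q_*\|^2)_+^2.$$

1. **Weak MVI.** The gradient of $\phi$ vanishes at $x_*=(0,q_*)$. Also $\partial_t\phi\ge t_-$ and $\langle\nabla_q\phi,q-q_*\rangle\ge0$. Hence
$$\langle\nabla\phi(x),x-x_*\rangle+\|\nabla\phi(x)\|^2\ge\partial_t\phi\,(t+\partial_t\phi)\ge0.$$

2. **Smoothness.** The map $\nabla\phi$ is locally Lipschitz. We have $\|\nabla b\|^2\le16(1-b)$, $\|\nabla^2b\|\le8$ and $0\le\beta,\beta'\le1/24$. So, almost everywhere,
$$\|\nabla_q^2\phi\|\le\tfrac13,\qquad\|\partial_t\nabla_q\phi\|^2\le\tfrac{1-b}{36}.$$
For $t<-1$, the Hessian is $\operatorname{diag}(-1,0)$. For $t>0$, we have $0\le\partial_t^2\phi\le\frac1{24}$, so the Hessian has norm less than $1$. For $-1<t<0$, we have $\partial_t^2\phi=-1+\frac{1-b}{24}$. There $\nabla^2\phi\preceq I$, and $\nabla^2\phi+I\succeq0$ because $\frac{1-b}{24}\cdot\frac23=\frac{1-b}{36}$. Thus $\nabla\phi$ is $1$-Lipschitz.

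3. **Information.** Put $r=25\sqrt\tau/L$ and $f_2(x)=Lr^2\phi(x/r)$. This function has an $L$-Lipschitz gradient and satisfies the weak MVI with parameter $1/L\le\rho$. Draw $rq_*$ uniformly in the ball of radius $R$ of $\mathbb R^n$.

   Outside the cylinder $\{\|q-rq_*\|\le r\}$, the function $f_2$ equals $Lr^2\phi_0(t/r)$, and $\|\nabla f_2\|\ge Lr/24>\sqrt\tau$. Run the algorithm on $Lr^2\phi_0(t/r)$, which does not depend on $q_*$. Each query and the output lies in the cylinder with probability at most $(r/R)^n$. If none does, the run on $f_2$ is identical and fails. Averaging over $q_*$ gives a fixed instance. ∎

### 8.2 The barrier created by the coupling

The first two conditions of (T) do not both hold exactly when

$$(t-\mu)^2+a^2>\mu^2\quad\text{for all }t>\ell.\tag{10}$$

In that case the curvature of $F$ and $G$ can drift slowly from $-\ell$ at infinity to very negative values near the origin, without violating the weak MVI. We hide the stationary point in the central region.

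**Theorem 4.** *Assume (10), and let $N\ge1$ and $\tau>0$. For every randomized algorithm making at most $N$ oracle calls, there is a problem on $\mathbb R^2\times\mathbb R^2$ satisfying Assumptions 1 and 2 such that $\|z_*\|\le1$, $\mathcal K(z)>\tau$ for all $z\ne z_*$, and the output is at distance more than $1/20$ from $z_*$ with probability at least $4/5$.*

*Proof.*

1. **Constants.** By (10), the monic quadratic $(\ell+t-\mu)^2+a^2-\mu^2$ is positive for $t>0$, so it dominates a positive multiple of $t^2$ there. Hence there is $c\in(0,1]$ with
$$\sqrt{(\ell+t-\mu)^2+a^2}\ge\mu+\frac{ct^2}{1+t}\quad\text{for all }t>0.\tag{11}$$
Put $r_*=(52/c)^2$ and
$$\Gamma=(\ell+a)r_*+2\mu(r_*+1)+\sqrt\tau+1,\qquad\epsilon_j=\tfrac12(40N)^{-j}.$$
Define $b_{N+1}=\Gamma$, then $b_j=5b_{j+1}/\epsilon_j$ for $j=N,\dots,1$, and $B=5b_1$.

2. **The radial profile.** Let $k$ solve
$$rk'(r)=-\tfrac c4\lambda(r),\qquad\lambda=\frac{k^2}{1+k},\qquad k(1)=B.$$
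Since $\lambda\le k$, the solution exists and is positive on $(0,\infty)$. It decreases to $0$, while $rk(r)$ increases from $0$. Also $d\log\lambda/d\log r\ge-c/2$, so $\sqrt r\,\lambda(r)$ is nondecreasing. Consequently $r\lambda(r)\ge\sqrt r\,B/2$ for $r\ge1$, and for $0<s\le r$,
$$s\big(k(s)-k(r)\big)\le\tfrac c4\,s\,r\lambda(r)\int_s^r\frac{dt}{t^2}\le\tfrac c4\,r\lambda(r).\tag{12}$$
Set $\psi_0(x)=\int_2^{\|x\|}sk(s)\,ds$. This function is convex and $C^1$, with $\nabla\psi_0(x)=k(\|x\|)x$. It is $o(\|x\|^2)$ at infinity, negative for $\|x\|<2$, and at least $B(\|x\|-2)$ for $\|x\|\ge2$.

3. **The instance.** Let $t_0=0$. For $j=1,\dots,N$, draw $t_j$ uniformly in the interval of length $\epsilon_{j-1}$ centered at $t_{j-1}$. Draw $t_*$ independently and uniformly in $[-\frac12,\frac12]$, and put $x_*=(t_N,t_*)$. Then $|t_N-t_j|\le\epsilon_j$ and $\|x_*\|\le1$. With $x^1$ the first coordinate of $x$, define
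$$\psi_j(x)=b_j(|x^1-t_j|-\epsilon_j)\quad(1\le j\le N),\qquad\psi_{N+1}(x)=\Gamma\|x-x_*\|.$$
Put $\Psi_j=\max(\psi_0,\dots,\psi_j)$, $\Psi=\Psi_{N+1}$ and $\widehat\Psi=\max(\psi_0,\Gamma\|\cdot\|)$. The problem is
$$f=-\Psi,\qquad g=-\widehat\Psi,\qquad f_2=g_2=-\tfrac\ell2\|\cdot\|^2,\qquad A=aI.$$
Assumption 1 holds because $f,g$ are continuous and $o(\|\cdot\|^2)$. By Proposition 1, the elements of $T(z)$ are the vectors
$$v=-p-\ell z+Sz,\qquad p=(p_x,p_y)\in\partial\Psi(x)\times\partial\widehat\Psi(y).$$
We have $\Psi(x_*)=\widehat\Psi(0)=0$, so both sub-differentials contain the disc of radius $\Gamma$ at these points. Hence $z_*=(x_*,0)$ is stationary.

4. **Weak MVI.** Inequality (1) is trivial at $z_*$. Suppose $z\ne z_*$ and $\|z\|\le r_*$. Convexity gives $\|p\|\ge\Gamma$. Thus $\|v\|>2\mu\|z-z_*\|+\sqrt\tau$, which implies (1).

   Now suppose $r=\|z\|\ge r_*$. For $\|x\|\ge3$, every piece other than $\psi_0$ is at most $b_1(\|x\|+1)<\psi_0(x)$, so $p_x=\nabla\psi_0(x)$. For $\|x\|<3$, monotonicity along the ray from $x$ in the direction $p_x$ gives $\|p_x\|\le3k(3)\le3B$. In both cases $\|p_x-\nabla\psi_0(x)\|\le6B$, and the same holds for $p_y$. By (12),
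$$\|p-k(r)z\|\le12B+\tfrac c2r\lambda(r).$$
Since $Sz\perp z$ and $\|Sz\|=ar$, (11) gives
$$\|v+\mu z\|\ge\mu r+\tfrac c2r\lambda(r)-12B\ge\mu r+B.$$
As $B>2\mu+\sqrt\tau$ and $\|z_*\|\le1$, we obtain (1) and $\|v\|>\sqrt\tau$.

5. **Information.** Only $f$ depends on the random parameters. On the disc of radius $3$, the pieces of index greater than $j$ are at most $4b_{j+1}<b_j\epsilon_j$. Outside that disc, $\psi_0$ dominates. Hence $\Psi=\Psi_j$ on the open set
$$O_j=\{\Psi>b_j\epsilon_j\}=\{\Psi_j>b_j\epsilon_j\}.$$
Consider a query at $x$ with $|x^1-t_j|>2\epsilon_j$, so that $x\in O_j$. A proximal step never increases the function value. Therefore all proximal points of $-\Psi$ and of $-\Psi_j$ at $x$ lie in $O_j$, for every step size. The oracle thus gives the same answer for both functions.

   Now run the algorithm with its $j$-th call answered as if $f=-\Psi_j$. The $j$-th query depends only on $t_1,\dots,t_{j-1}$ and on the algorithm's randomness. It satisfies $|x^1-t_j|\le2\epsilon_j$ with probability at most $4\epsilon_j/\epsilon_{j-1}=1/(10N)$. So this run coincides with the true run with probability at least $9/10$.

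   The output of this run is independent of $t_*$, so it lies within $1/20$ of $z_*$ with probability at most $1/10$. Averaging over the random parameters gives a fixed instance. ∎

### 8.3 Proof of Theorem 1

In both cases of Theorem 2, (5) and Markov's inequality show that an iterate chosen uniformly among the first $O(mR^2/\tau)$ is $\tau$-stationary with probability at least $1/2$. Proposition 2 covers the rest of (T). This proves sufficiency in (a) and (b).

If $\rho L\ge1$, take $25\sqrt\tau<LR$ and let $n\to\infty$ in Theorem 3. Those instances have $f=g=0$, so neither class is tractable. If (T) fails and $\rho L<1$, then (10) holds and Theorem 4 applies. ∎

## 9 Conclusion and Perspectives

We have found the exact range of the weak MVI parameter for (SPP), with and without a convex proximal term. A single-loop coordinate method converges at rate $O(1/K)$ everywhere below the threshold. Three questions remain open.

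- **The rate on the boundary.** The exponent in Proposition 2 is not optimized, and we do not know whether $O(1/K)$ is attainable when $2\rho a=1$.
- **Constants.** We do not claim that $c_0$ or the factor $\varepsilon^{-3}$ in (5) is optimal.
- **Intermediate classes.** The instances of Theorem 4 use two proximal terms with concave kinks. The threshold may be larger when $f$ and $g$ are weakly convex with prescribed moduli.
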